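\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{A Short Proof of the Characterization of\\ Informationally Robust Cheap-Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider cheap talk with two states and a sender whose preferences do not depend on the state. Arieli, Gradwohl, and Smorodinsky proved that the sender's best equilibrium utility survives vanishingly weak private information of the receiver exactly when it equals her utility from saying nothing or from revealing one of the states. We give a short, elementary proof of this theorem. For sufficiency, we write down an equilibrium in terms of one quantile of the receiver's signal. For necessity, we bound the utility of every equilibrium directly. Neither direction uses a continuity argument or a sequence of equilibria.
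\end{abstract}

\section{Introduction}
In the cheap-talk model of \citet{cs}, an informed \emph{sender} (she) uses costless messages to influence the action of a \emph{receiver} (he). If the sender cares only about the action, she is credible only when she is indifferent among the messages she uses. \citet{lr} showed that she may still gain from talking, and that her best equilibrium utility is given by the quasiconcave envelope of her indirect utility.

These indifferences are delicate. Once the receiver has a signal of his own, however weak, the value of a message can depend on the state. The main theorem of \citet[Theorem 1]{ags}, henceforth AGS, determines when the sender's best utility withstands every such perturbation in a model with two states. It does so if and only if it is the utility of the action taken at the prior, or of an action taken when the state is known.

In this paper we give a simpler proof of that theorem, under the same assumptions. The main simplification is to build the equilibrium in the opposite order. AGS vary the belief induced by a message until the receiver's reply makes the sender indifferent. Since replies can jump, they need an intermediate value lemma for a correspondence. We first choose a reply that makes the sender indifferent, and then solve one linear equation for a belief at which this reply is optimal. For the converse, we replace an argument by contradiction along a sequence of equilibria with an inequality for a single equilibrium.

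\subsection{Illustrative Examples}
Both halves of the proof can be seen in small examples. The first is taken from \citet{lr}.

\begin{example}\label{ex:1}
The prior probability of state $1$ is $1/2$. The receiver has three actions, which are optimal on the belief intervals $[0,\frac14]$, $[\frac14,\frac34]$, and $[\frac34,1]$. They give the sender utilities $1$, $0$, and $2$, respectively.
\end{example}

Against an uninformed receiver the sender's best equilibrium utility is $1$. Now give the receiver any weak signal, and let $\theta$ be a median of its likelihood ratio in state $0$. Let the sender send a high message always in state $1$, and with probability $\theta/3$ in state $0$. Her other message reveals state $0$ and is worth $1$.

After the high message and a signal with likelihood ratio $x$, the receiver's odds on state $1$ are $3x/\theta$. He therefore takes the third action when $x>\theta$ and the second when $x<\theta$. With ties broken suitably, he takes the third action half the time in state $0$, and at least half the time in state $1$. The high message is thus worth exactly $1$ in state $0$ and at least $1$ in state $1$, and we have an equilibrium.

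The second example modifies the first in the manner of Example 2 of AGS.

\begin{example}\label{ex:2}
Add to Example~\ref{ex:1} an action that takes over the interval $[0,\frac18]$ and gives the sender utility $-1$.
\end{example}

Against an uninformed receiver the sender can still get $1$. Suppose instead that he sees a weak, symmetric, binary signal. Revealing state $0$ now pays only $-1$, and a message revealing state $1$ would be imitated. If no message reveals a state, then the sender is indifferent among her messages in both states, which forces all messages to pay the same after each of the two signals. A message that lowers the belief pays at most $1$ after either signal. A message that raises it is followed, for at least one signal, by a pure action worth $0$ or $2$, and so this action must be worth $0$. The sender gets at most about $1/2$.

\subsection{Related Literature}
The model and the theorem are due to AGS, and theirs is the only earlier proof that we know of. We keep several of their ideas. For sufficiency, they too pair a revealing message with a message near one of the receiver's cutoffs. For necessity, they too use the symmetric binary signal, deduce equality signal by signal from indifference in both states (their Lemma 2), and then appeal to genericity. Everything we need is proved below, and Section~\ref{sec:comparison} lists the steps that we remove.

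The receiver's rule in our construction is the randomized likelihood-ratio test of \citet{np}. We use two textbook facts about it: its size can be set at will, and its power is at least its size \citep[Section 3.2]{lehmann}. Each takes a line or two to prove, and we do not need the optimality of the test.

Other papers perturb the sender's preferences. \citet{dk} show that the influential equilibria of \citet{ch} disappear when the receiver is slightly uncertain about these preferences, and \citet{barton} studies when slight state dependence restores communication. \citet{steg} show that, with two states, the sender's best utility is always robust to suitable small state-dependent perturbations. Their analysis also turns on whether the sender must be indifferent in one state or in both, but it excludes private information of the receiver.

\section{Model}
We work in the model of AGS. The state is $\omega\in\{0,1\}$, and a belief is the probability of $\omega=1$. The receiver maximizes expected utility over actions $a_1,\ldots,a_\ell$. The set of beliefs at which $a_i$ is optimal is $I_i=[x_{i-1},x_i]$, where $0=x_0<x_1<\cdots<x_\ell=1$. Action $a_i$ gives the sender utility $u_i$ in both states. These utilities are \emph{generic}, meaning that $u_1,\ldots,u_\ell$ are distinct. The prior $\pi$ lies in the interior of $I_j$.

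Write $lr(\lambda)=\log\frac{\lambda}{1-\lambda}$ for the log-odds of a belief $\lambda$, and call the numbers $y_i=lr(x_i)$, for $0<i<\ell$, the \emph{cutoffs}. The receiver has a unique best reply unless his log-odds equal a cutoff.

The receiver privately observes a signal from an \emph{information structure} $F=(S,F_0,F_1)$. The signal has distribution $F_\omega$ in state $\omega$, and $F_0$ and $F_1$ are mutually absolutely continuous. Let $\E_\omega$ denote expectation under $F_\omega$, and let $z=\log(\mathrm{d}F_1/\mathrm{d}F_0)$. By Bayes' rule, observing the signal adds $z$ to the receiver's log-odds. For $0<\delta<\frac12$, the class $\mathcal F_\delta$ consists of the structures whose signals move the belief $\frac12$ by at most $\delta$. Equivalently,
$$|z|\le\eps,\qquad\text{where }\eps=lr(\tfrac12+\delta).$$

The sender sees the state but not the signal, and sends a possibly random message from a finite set. Messages that are never sent are discarded. The receiver sees the message and the signal, and takes a possibly random action. Given his strategy, let $U_\omega(m)$ be the sender's expected utility from message $m$ in state $\omega$, and let $V_\omega=\max_m U_\omega(m)$. A strategy pair is a \emph{cheap-talk equilibrium} if
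\begin{enumerate}
\item after each message and signal, the receiver best-replies to his posterior; and
\item every message $m$ that is sent with positive probability in state $\omega$ has $U_\omega(m)=V_\omega$.
\end{enumerate}
The sender's equilibrium utility is then $(1-\pi)V_0+\pi V_1$. Let $v_F^*(\pi)$ be its supremum over all equilibria, and write $v_0^*(\pi)$ for this value when $F$ is uninformative. As in AGS, the starting point is the formula of \citet{lr} for this benchmark:\footnote{With two states the formula is easy to check. Without a signal all messages pay the same. Some message induces a belief of at most $\pi$ and some message a belief of at least $\pi$, so the utility is at most $\min\{v_L,v_H\}$. If this minimum is $u_j$, a single message attains it. Otherwise, by symmetry, let it be $u_i$ with $i<j$, and choose $k\ge j$ with $u_k<u_i<u_{k+1}$. Split $\pi$ into a belief in $I_i$, where the receiver plays $a_i$, and the belief $x_k$, where he mixes so that the sender gets $u_i$.}
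\begin{equation}\label{eq:benchmark}
v_0^*(\pi)=\min\{v_L,v_H\},\qquad\text{where } v_L=\max_{i\le j}u_i\ \text{ and }\ v_H=\max_{i\ge j}u_i.
\end{equation}
In particular $v_0^*(\pi)\ge u_j$. When equality holds, $v_0^*(\pi)$ is called \emph{trivially supported}. Finally, the \emph{informationally robust equilibrium utility} is
$$\hat v(\pi)=\lim_{\delta\to0}\ \inf_{F\in\mathcal F_\delta}v_F^*(\pi).$$
The limit exists because the infimum is bounded and monotone in $\delta$.

\section{Results}
The equivalence in the following statement is Theorem 1 of AGS. The inequality after it is the form in which we prove necessity.

\begin{theorem}\label{th:main}
Let $\pi\in\mathrm{int}(I_j)$. Then $\hat v(\pi)=v_0^*(\pi)$ if and only if $v_0^*(\pi)\in\{u_1,u_j,u_\ell\}$. If this condition fails, and $w$ is the largest of the utilities $u_i$ that lie strictly below $v_0^*(\pi)$, then
$$\hat v(\pi)\le\frac{v_0^*(\pi)+w}{2}<v_0^*(\pi).$$
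\end{theorem}
Note that $w$ exists, since $u_j<v_0^*(\pi)$ when the condition fails. The complete proof is in the Appendix, and we outline it here.

Suppose that $v_0^*(\pi)=u_1>u_j$. Moving right from the prior, we meet adjacent actions with $u_k<u_1<u_{k+1}$, and some lottery over these two is worth exactly $u_1$. Let the receiver run this lottery using his own signal, playing $a_{k+1}$ on the appropriate top fraction of the signals of state $0$. In state $0$ the sender is then indifferent between this reply and revealing the state. In state $1$ high signals are more likely, so she weakly prefers this reply. If the marginal signal is $z=c$, the reply is optimal for the receiver after a message with log-odds $y_k-c$.

Suppose instead that the condition fails, and give the receiver a weak, symmetric, binary signal. If some message reveals a state, the sender gets at most $w$ in that state and nearly the same in the other. If no message does, then, as in Example~\ref{ex:2}, she gets at most $v_0^*(\pi)$ after one signal and at most $w$ after the other.

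\subsection{Comparison with the Original Proof}\label{sec:comparison}
For sufficiency, AGS associate a set of utilities with each translate of the signal distribution. Their Lemma 1 uses weak convergence and the Portmanteau theorem to show that this correspondence takes all intermediate values. Their Lemma 3 combines this with stochastic dominance to obtain an equilibrium, whose utility is then followed to the limit. Our proof has no counterpart to their Lemma 1. Both strategies are given by formulas, for signals with or without atoms, and the remaining incentive constraint is the single line \eqref{eq:power}.

For necessity, AGS assume that there is a sequence of equilibria whose utilities tend to $v_0^*(\pi)$, and reduce to equilibria with two messages. Using convergence in total variation and a subsequence, they pass from convergence of the utility to convergence conditional on each message, and then on each signal, before reaching a contradiction. We examine one equilibrium, with any number of messages, and need none of these convergence steps. The bound in Theorem~\ref{th:main} comes out directly. It can also be extracted from Theorem 3 of AGS, which rests on their classification of equilibria under binary signals.

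\section{Conclusion}
The theorem of AGS comes down to two elementary facts. Indifference in one state can be arranged by choosing a quantile of the receiver's signal. Indifference in both states, under a binary signal, forces indifference signal by signal. We have not revisited the further results of AGS, which describe what the sender can achieve when her best utility is not robust. Our construction uses the ordering of signals by a single likelihood ratio, so an extension to more than two states would need an additional idea.

\begin{thebibliography}{9}
\bibitem[Arieli, Gradwohl, and Smorodinsky(2023)]{ags}
I.~Arieli, R.~Gradwohl, and R.~Smorodinsky. Informationally robust cheap-talk. arXiv:2302.00281, 2023. Abstract in \emph{Proceedings of the 24th ACM Conference on Economics and Computation}, p.~813.

\bibitem[Barton(2024)]{barton}
A.~Barton. Robust communication between parties with nearly independent preferences. arXiv:2403.13983, 2024.

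\bibitem[Chakraborty and Harbaugh(2010)]{ch}
A.~Chakraborty and R.~Harbaugh. Persuasion by cheap talk. \emph{American Economic Review}, 100(5):2361--2382, 2010.

\bibitem[Crawford and Sobel(1982)]{cs}
V.~P. Crawford and J.~Sobel. Strategic information transmission. \emph{Econometrica}, 50(6):1431--1451, 1982.

\bibitem[Diehl and Kuzmics(2021)]{dk}
C.~Diehl and C.~Kuzmics. The (non-)robustness of influential cheap talk equilibria when the sender's preferences are state independent. \emph{International Journal of Game Theory}, 50:911--925, 2021.

\bibitem[Lehmann and Romano(2005)]{lehmann}
E.~L. Lehmann and J.~P. Romano. \emph{Testing Statistical Hypotheses}. Springer, third edition, 2005.

\bibitem[Lipnowski and Ravid(2020)]{lr}
E.~Lipnowski and D.~Ravid. Cheap talk with transparent motives. \emph{Econometrica}, 88(4):1631--1660, 2020.

\bibitem[Neyman and Pearson(1933)]{np}
J.~Neyman and E.~S. Pearson. On the problem of the most efficient tests of statistical hypotheses. \emph{Philosophical Transactions of the Royal Society of London, Series A}, 231:289--337, 1933.

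\bibitem[Steg et~al.(2023)]{steg}
J.-H. Steg, E.~Garashli, M.~Greinecker, and C.~Kuzmics. Robust equilibria in cheap-talk games with fairly transparent motives. arXiv:2309.04193, 2023.
\end{thebibliography}

\newpage
\appendix
\begin{center}
{\Large\textbf{Appendix}}
\end{center}
\section{Proofs}
Write $v^*=v_0^*(\pi)$. After a positive affine change of the sender's utility, we may assume that every $u_i$ lies in $[0,1]$. Throughout, $\delta$ is so small that
\begin{equation}\label{eq:small}
\text{any two of the numbers } lr(\pi),y_1,\ldots,y_{\ell-1}\text{ are more than }2\eps\text{ apart.}
\end{equation}
``By symmetry'' refers to exchanging the two states, which reverses the order of the actions and preserves $\mathcal F_\delta$.

\subsection{Lemmas}
There is one lemma for each direction.

\begin{lemma}\label{lem:lower}
If $u_j<u_1<v_H$, then $v_F^*(\pi)\ge u_1$ for every $F\in\mathcal F_\delta$.
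\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $k+1$ be the first index above $j$ with $u_{k+1}>u_1$. Since $k\ge j>1$, genericity gives $u_k<u_1$, so $u_1=(1-t)u_k+tu_{k+1}$ for some $t\in(0,1)$. Let $c\in[-\eps,\eps]$ be a $(1-t)$-quantile of $z$ in state $0$, that is,
$$F_0(z>c)\le t\le F_0(z\ge c).$$
Put $\varphi(z)=0$ for $z<c$ and $\varphi(z)=1$ for $z>c$, and choose $\varphi(c)\in[0,1]$ so that $\E_0[\varphi(z)]=t$. Since $\mathrm dF_1=e^z\,\mathrm dF_0$ and $\varphi$ is nondecreasing,
\begin{equation}\label{eq:power}
\E_1[\varphi(z)]-t=\E_0\big[(\varphi(z)-\varphi(0))(e^z-1)\big]\ge0.
\end{equation}

Consider the following strategies. The sender sends $m_H$ always in state $1$, and with probability $p=e^{lr(\pi)+c-y_k}$ in state $0$. Otherwise she sends $m_L$. Here $p<1$ by \eqref{eq:small}, because $y_k>lr(\pi)$. The receiver plays $a_1$ after $m_L$. After $m_H$ he plays $a_{k+1}$ with probability $\varphi(z)$, and $a_k$ otherwise.

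Message $m_L$ reveals state $0$, so $a_1$ is a best reply to it. After $m_H$ and the signal, the receiver's log-odds are
$$lr(\pi)-\log p+z=y_k+(z-c).$$
Since $|z-c|\le2\eps$, condition \eqref{eq:small} puts his belief in $I_k$ when $z\le c$ and in $I_{k+1}$ when $z\ge c$. So he best-replies here too.

For the sender, $m_L$ is worth $u_1$ in both states. Message $m_H$ is worth $u_k+(u_{k+1}-u_k)\E_\omega[\varphi(z)]$, which equals $u_1$ in state $0$ and, by \eqref{eq:power}, is at least $u_1$ in state $1$. Hence the strategies form an equilibrium with utility at least $u_1$.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that $v^*\notin\{u_1,u_j,u_\ell\}$, and let $w=\max\{u_i:u_i<v^*\}$. Let $F\in\mathcal F_\delta$ have two signals $s_0,s_1$, with $F_0(s_0)=F_1(s_1)=\frac12+\delta$. Then $v_F^*(\pi)\le\frac12(v^*+w)+2\delta$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:upper}]
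Fix an equilibrium, and let $r_0(m)$ and $r_1(m)$ be the sender's expected utilities from message $m$ when the signal is $s_0$ and $s_1$, respectively. Then
\begin{equation}\label{eq:linear}
U_1(m)+U_0(m)=r_1(m)+r_0(m),\qquad U_1(m)-U_0(m)=2\delta\big(r_1(m)-r_0(m)\big).
\end{equation}
The second identity gives $|V_1-V_0|\le2\delta$, so it suffices to show that $\min\{V_0,V_1\}\le\frac12(v^*+w)$.

The beliefs induced by the messages average to $\pi$. So some message $m_L$ induces a belief of at most $\pi$, and some message $m_H$, possibly the same one, induces a belief of at least $\pi$. By \eqref{eq:small}, only $a_1,\ldots,a_j$ can follow $m_L$, and only $a_j,\ldots,a_\ell$ can follow $m_H$. Thus, after either signal, $m_L$ pays at most $v_L$ and $m_H$ pays at most $v_H$.

\emph{Case 1: some message is sent in only one state.} By symmetry, let this be state $0$. The message leads to $a_1$ after both signals, so $V_0=u_1\le V_1$. Since $m_H$ is sent in state $1$, we have $V_1\le v_H$. As also $u_1\le v_L$, formula \eqref{eq:benchmark} gives $u_1\le v^*$. But $u_1\ne v^*$, and so $V_0=u_1\le w$.

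\emph{Case 2: every message is sent in both states.} Then $U_\omega(m)=V_\omega$ for all $m$ and $\omega$, so by \eqref{eq:linear} the numbers $r_0(m)$ and $r_1(m)$ do not depend on $m$. Both are therefore at most $\min\{v_L,v_H\}=v^*$. The unique action worth $v^*$ is not $a_j$, so there is a message $m\in\{m_L,m_H\}$ that it never follows. After $m$, the two signals lead to log-odds exactly $2\eps$ apart, and by \eqref{eq:small} one of these is not a cutoff. There the receiver plays a pure action. Its utility is at most $v^*$ and differs from $v^*$, so it is at most $w$. Hence $V_0+V_1=r_0(m)+r_1(m)\le v^*+w$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}}]
Every $\mathcal F_\delta$ contains the uninformative structure, so $\hat v(\pi)\le v^*$.

If $v^*=u_j$, let the sender use a single message. By \eqref{eq:small} the receiver plays $a_j$ under every $F\in\mathcal F_\delta$, and so $\hat v(\pi)=v^*$. If $v^*=u_1\ne u_j$, then $u_j<u_1<v_H$ by \eqref{eq:benchmark} and genericity, and Lemma~\ref{lem:lower} gives $\hat v(\pi)=v^*$. The case $v^*=u_\ell\ne u_j$ follows by symmetry.

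If $v^*\notin\{u_1,u_j,u_\ell\}$, then letting $\delta\to0$ in Lemma~\ref{lem:upper} gives $\hat v(\pi)\le\frac12(v^*+w)<v^*$.
\end{proof}

\end{document}
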